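# EXACTLY THREE LARGE DIMENSIONS FROM RANDOM WALKS OF THE RADII

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study the random walk model of winding mode annihilation due to Cleaver and Rosenthal, keeping the fluctuations of the radii and treating the expansion rate and the winding tension as independent. When the expansion is slow, we prove that at least three directions lose all their windings with probability one. The probability that more than three do so is at most a constant times the annihilation rate, uniformly in the initial conditions. Four-dimensional spacetime is therefore selected with probability tending to one at weak coupling, with no tuning of initial data. For ten randomly placed windings per direction and parameters equal to one in string units, its probability exceeds 0.996. The selection survives pair creation at small radii. We also determine the weak coupling phase diagram for exponential expansion.

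## 1. Introduction

Standard cosmology takes the number of spatial dimensions as given. Superstring theory has nine, and so must explain why only three are large. A satisfactory explanation should exclude both more and fewer than three, and should not depend on a special initial state.

Strings offer a way to approach this question because they can wind around a compact direction. In units $\alpha'=1$, a circle of radius $R$ supports momentum modes with energies proportional to $1/R$ and winding modes with energies proportional to $R$. Duality exchanges the two under $R\to1/R$, so we may restrict attention to $R\ge1$. Windings make growth costly, and a direction can become large only after they have annihilated.

We show that a simple stochastic model of this process, in which all directions obey the same laws, selects exactly three large directions. The model is phenomenological, but the results about it are proved, and no simulation is used.

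## 2. The Brandenberger–Vafa Paradigm and Its Tests

Brandenberger and Vafa [1] proposed that the universe began as a string-sized torus. They argued that windings can annihilate in at most three large spatial dimensions, since world sheets generically miss each other in more. They also suggested that repeated fluctuations would eventually attain this maximum. Tseytlin and Vafa [2] confirmed that windings oppose expansion in dilaton gravity.

Cleaver and Rosenthal [3,4] turned the proposal into a definite model. The $n_i$ strings wound about direction $i$ perform random walks in the transverse torus and annihilate in pairs, while the radii obey

$$\dot R_i/R_i=H-\kappa\, n_iR_i ,\qquad \kappa=H/2R_{\max}.\tag{1}$$

Their simulations gave two or ten spacetime dimensions over most of parameter space. Four was most probable only in a narrow band, such as initial radii between 1.99 and 2.10 for $H=10^{-4}$. Even there the outcome had a standard deviation of 1 to 1.5. They also allowed the radii to take random steps, but saw little effect at the expansion rates they used.

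Later work has not removed this indeterminacy. Sakellariadou [5] confirmed the intersection argument numerically on a static torus. Easther, Greene, Jackson and Kabat [6] coupled Boltzmann equations to dilaton gravity and found that typically all directions unwind or none do (see also [7]). Greene, Kabat and Marnerides [8] found that dilute windings freeze out if more than three directions fluctuate to large size.

The work closest to ours is their sequel [9], which asks whether three is also the minimum. There two successive fluctuations are imposed along a total of three directions, with the other six held fixed. Three directions decompactify in between 0.1% and 82% of the sampled cases, depending on the parameters. Other proposals use branes [10,11] or gauge dynamics [12]. To our knowledge, no model of winding annihilation that treats all directions alike has been shown to give exactly three with probability near one for arbitrary initial data.

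## 3. Dimension Counting and Random Walks of the Radii

In [3,4], random walk dimension counting was applied to the positions of the strings. We apply it to the radii. A wound radius is confined by tension, while an unwound radius wanders freely. With $k$ directions unwound, the torus therefore performs a $k$-dimensional random walk in the space of radii. By Pólya's theorem [13], this walk is recurrent for $k\le2$. The universe keeps returning to the string scale, where the surviving windings can find each other. For $k=3$ the walk is transient, and the survivors have only a finite opportunity to annihilate. Unwinding should thus stop at three. (Recurrence in field space has been used for a different purpose in [14].)

To prove this we need three estimates for unwound directions. We consider two kinds of fluctuation:

$$dR=HR\,dt+\sigma\,dB+dL\quad\text{(additive)},$$
$$d\ln R=H\,dt+\sigma\,dB+dL\quad\text{(multiplicative)}.\tag{2}$$

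Here $B$ is a standard Brownian motion, and $L$ is the nondecreasing process that reflects $R$ at 1. The rate $H\ge0$ may vary with time and with the state of the universe. The additive case is the continuum version of the fluctuations in [3,4]. The multiplicative case corresponds to the flat measure in $\ln R$ used in [6,8].

Write $Y=R-1$ in the first case and $Y=\ln R$ in the second. In both cases

$$R\ge1+Y,\qquad Y\ge0,\qquad Y_s-Y_u\ge\sigma(B_s-B_u)\quad(u\le s).\tag{3}$$

Two strings wound about some other direction have a relative angle $\theta\in(-\pi,\pi]$ along this one. It evolves by $d\theta=\nu\,dW/R$ modulo $2\pi$, where the Brownian motion $W$ is independent of $(R,B)$. Their physical separation is $x=R\theta$. Throughout, $c$ and $C$ denote positive constants that may change from line to line.

**Lemma 1.** *There are random variables $\mu_s,Q_s$, depending on $B$ alone, such that for all initial values*

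$$1/R_s\le\mu_s,\qquad P(|x_s|\le\omega\mid R,B)\le Q_s ,$$

*and*

$$E\mu_s\le\frac{\ln(1+z)}{z},\qquad z=\sigma\sqrt{\pi s/2},\tag{4}$$

$$EQ_s\le q(s):=\min\Big\{1,\ \frac{C\ln(2+s)}{\sqrt s}\Big\}.\tag{5}$$

*The constant $C$ depends only on $\sigma,\nu,\omega$. In the additive case with constant $H>0$, the bound $q(s)$ may be replaced by $q\big((e^{2Hs}-1)/2H\big)$.*

*Proof.* Reverse time by setting $\beta_w=B_s-B_{s-w}$. Let $M_w=\max_{[0,w]}\beta$ and $\rho_w=2M_w-\beta_w$. By the reflection principle, $(M_w,M_w-\beta_w)$ has density

$$\sqrt{2/\pi}\;w^{-3/2}(y+y')\,e^{-(y+y')^2/2w},\qquad y,y'>0.$$

Hence $M_w$ is uniform on $[0,\rho_w]$ given $\rho_w$. Also $E\rho_w^{-1}=\sqrt{2/\pi w}$ and $E\rho_w^2=3w$.

By (3), $R_s\ge1+\sigma M_s$, so we take $\mu_s=1/(1+\sigma M_s)$. Then $E\mu_s=E[\ln(1+\sigma\rho_s)/\sigma\rho_s]$. Jensen's inequality for the logarithm, with weight proportional to $1/\rho_s$, gives (4).

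Given $R$, the angle $\theta_s$ is a wrapped Gaussian of variance $v=\nu^2\int_0^sR_u^{-2}du$. Comparing the sum over images with an integral bounds its density by $1/2\pi+1/\sqrt{2\pi v}$. Thus

$$P(|x_s|\le\omega\mid R,B)\le\frac{\omega\mu_s}{\pi}+\frac{2\omega}{\nu\sqrt{2\pi}}\,J,\qquad J=\Big(\int_0^s\frac{R_s^2}{R_{s-w}^2}\,dw\Big)^{-1/2}.\tag{6}$$

In the additive case, (3) gives $R_{s-w}\le R_s-\sigma\beta_w\le R_s+\sigma\rho_w$, while $R_s\ge1+\sigma M_w$. By the power mean inequality,

$$J\le s^{-3/2}\int_0^s\frac{R_{s-w}}{R_s}\,dw\le s^{-3/2}\int_0^s\Big(1+\frac{\sigma\rho_w}{1+\sigma M_w}\Big)dw .$$

The last integrand has mean $1+E\ln(1+\sigma\rho_w)\le1+\ln(1+\sigma\sqrt{3s})$.

In the multiplicative case, (3) gives $J\le(\int_0^se^{2\sigma\beta_w}dw)^{-1/2}$. Bougerol's identity [15] states that $\sinh\beta_s$ has the law of $(\int_0^se^{2\beta_w}dw)^{1/2}$ times an independent standard Gaussian. Equating the densities at zero gives $E(\int_0^se^{2\beta_w}dw)^{-1/2}=s^{-1/2}$. Brownian scaling gives the same value for every $\sigma$.

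Insert these bounds on $J$ into (6), and let $Q_s$ be the minimum of the result and 1. This proves (5).

For the last assertion, fix $s$ and put $\tilde R_u=e^{H(s-u)}R_u\ge1$ for $u\le s$. In the time variable $\int_0^ue^{2H(s-w)}dw$, the pair $(\tilde R,\theta)$ satisfies (3) and the same equation for $\theta$, with new Brownian motions. Nothing else was used above. The total elapsed time is $(e^{2Hs}-1)/2H$, and $\tilde R_s=R_s$. ∎

We call the expansion **slow** if $H\le h(t)$ for a bounded deterministic function $h$ with

$$\int_0^\infty h^2\,dt<\infty ,\tag{7}$$

and if, in the additive case only, $a(t)=\exp\int_0^th$ is $O(t^p)$ for some $p<\tfrac12$. The choice $H=0$ is slow in both cases. In the multiplicative case every power law is slow. This includes the late-time law $R\propto t^{2/(k+1)}$ of dilaton gravity with radiation in $k$ unwound directions [6].

**Lemma 2.** *Suppose the expansion is slow, and two radii obey (2) with independent noises. From any starting time and values, there are almost surely arbitrarily late times at which $Y_1\le1$ and $Y_2\le1$.*

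*Proof.* Let $\bar Y_j$ solve the same equation as $Y_j$ with $H$ replaced by $h$. While $Y_j>\bar Y_j$, the process $Y_j$ is not reflected, so $d(Y_j-\bar Y_j)\le h(Y_j-\bar Y_j)\,dt$. Hence $Y_j\le\bar Y_j$ always, and it suffices to treat $\bar Y_j$.

The drift of $\bar Y_j$ is $h+h\bar Y_j$ in the additive case and $h$ in the multiplicative case. By (7) and the Cameron–Martin theorem, $\sigma B+\int h$ and $\sigma B$ have the same null sets on $[0,\infty)$. We may therefore delete the term $h$.

In the multiplicative case, $(\bar Y_1^2+\bar Y_2^2)^{1/2}$ is then the modulus of a planar Brownian motion $b$, which is recurrent.

In the additive case, $\bar Y_j/a$ is a reflected Brownian motion in the time $\eta=\sigma^2\int a^{-2}dt$, the usual clock for diffusion in an expanding medium [16]. So $(\bar Y_1^2+\bar Y_2^2)^{1/2}$ has the law of $a|b(\eta)|$. Since $\eta\ge ct^{1-2p}$ at late times, eventually $a\le\eta^\xi$ for some $\xi>0$.

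Spitzer's test [17] states that, for $\psi$ decreasing to zero, $|b(\eta)|\le\sqrt\eta\,\psi(\eta)$ holds at arbitrarily late times almost surely if $\int^\infty d\eta/(\eta|\ln\psi(\eta)|)=\infty$. Taking $\psi=\eta^{-\xi-1/2}$ finishes the proof. ∎

The last estimate is needed only for exponential expansion.

**Lemma 3.** *In the additive case with constant $H$, suppose $2\le s\le1/H$ and $R_0\le\sqrt s$. Then $P(|x_s|\le1)\ge c\ln s/\sqrt s$, where $c$ depends only on $\sigma$ and $\nu$.*

*Proof.* The process $e^{-Hu}R_u$ has noise $\sigma e^{-Hu}dB$ and is reflected at $e^{-Hu}\le1$. It lies below the process $r_u$ with the same starting point and noise that is reflected at 1. Thus for $u\le1/H$,

$$R_u\le e\,r_u,\qquad r_u\overset{\rm law}{=}1+|R_0-1+\sigma b(\eta_u)|,\qquad e^{-2}\le\dot\eta_u\le1,\tag{8}$$

where $b$ is now a linear Brownian motion.

With probability at least $c$, we have $r_u\le2\sqrt s$ for all $u\le s/2$. On this event $v\ge\nu^2/8e^2$, so the conditional density of $\theta_s$ is at least $c$, and $P(|x_s|\le1\mid R)\ge c/r_s$. Given this event and the path up to time $s/2$, the density of $r_s$ is at least $c/\sqrt s$ on $[1,\sqrt s]$. Integrating $1/r_s$ over that interval gives the claim. ∎

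## 4. The Stochastic Model

Space is a rectangular torus of dimension $d\ge4$, with $d=9$ for the superstring. Initially $N_i\ge1$ strings wind once positively about direction $i$, and $N_i$ wind once negatively. Let $n_i$ be the number surviving. The dynamics has three parts, driven by independent noises.

* Each radius $R_i$ obeys (2) with its own Brownian motion $B_i$, and with $H$ replaced by $H_i-\kappa n_iR_i$, as in (1). The rate $H_i$ may depend measurably on time, arbitrarily on the winding numbers, and in a Lipschitz manner on the radii. We require $0\le H_i\le h(t)$ with $h$ bounded.
* A string wound about $i$ has an angle along each direction $j\ne i$, with increments $\nu\,dW/(\sqrt2R_j)$. The relative angles of a pair therefore evolve as in Section 3.
* Each oppositely oriented pair wound about the same direction carries a Poisson clock of rate $g$. The pair is *in contact* if its transverse separation satisfies $|x|\le\omega$. It annihilates if its clock rings during contact.

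The constants $\sigma,\nu,\kappa,\omega,g$ are positive. The rate $g$ represents the string coupling, and $\omega$ is the width of a string.

This is a continuous-time version of the model in [3,4], with three changes. Annihilation during contact has a finite rate. The constant $\kappa$ is no longer tied to $H$, so tension continues to act when the expansion slows. We also omit the logarithmic growth of the width, and the optional retardation and dilaton variation.

There can be only finitely many annihilations. Let $\tau_k$ be the time at which the $k$-th direction becomes unwound, let $K$ be the final number of unwound directions, and set $D=K+1$.

We use two auxiliary systems, built from the same noises as the true one. In the *frozen* system, all annihilations are switched off after a given time. It agrees with the true system until the next annihilation. Making a pair *inert* means that its two strings never annihilate, although they still count in $n_i$. This system agrees with the true one until one of those two strings would have annihilated. In it, the radii are independent of the pair's subsequent noise and clock, so Section 3 applies.

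**Lemma 4.** *Fix $A>0$. Suppose that at time $t$ some opposite pair has $|x_j|\le A$ along every unwound direction $j$. Then, with probability at least $c\min(g,1)$, an annihilation occurs in $(t,t+2]$ and $R_j(t+2)\le CR_j(t)$ for all $j$. The constants do not depend on $g$, on $t$ or on the state, and $C$ does not depend on $A$. They depend on $h$ only through an upper bound for it.*

*Proof.* With probability at least $c$, we have $\sigma|B_j(u)-B_j(t)|\le1$ for all $j$ and all $u\in[t,t+2]$. Condition on paths $B_j$ with this property. By (2) and Gronwall's inequality, no radius grows by more than a fixed factor in this interval. By (3), no unwound radius shrinks by more than a fixed factor.

Now pass to the frozen system. For a wound direction put $X_u=Y_j(u)-\sigma(B_j(u)-B_j(t))$, so that $|X_u-Y_j(u)|\le1$. Since $n_j\ge2$, there is a constant $C_0$ such that $\dot X\le-cX^2$ whenever $X\ge C_0$. Hence

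$$X_u\le\max\Big\{C_0,\ \frac1{c(u-t)}\Big\}.\tag{9}$$

All wound radii are therefore bounded on $[t+1,t+2]$, whatever their values at time $t$.

Fix $u\in[t+\frac32,t+2]$. The relative angles of the pair at time $u$ are conditionally independent wrapped Gaussians. Along a wound direction, the variance is bounded below and the radius is bounded above. Along an unwound direction, $R_j(u)$ times the unwrapped angle is Gaussian, with mean at most $CA$ in modulus and variance between two positive constants. In either case $|x_j(u)|\le\omega/\sqrt d$ with probability at least $c$. So the pair is in contact at time $u$ with probability at least $c$.

Its independent clock rings in $[t+\frac32,t+2]$ with probability $1-e^{-g/2}$. If the pair is in contact at the first such ring, the true system has an annihilation at that time or earlier. ∎

These estimates also justify calling $D$ the dimension of decompactified spacetime. By (4), every unwound radius tends to infinity in probability. The argument for (9) works with any bound on the noise in place of 1, so the wound radii remain bounded in probability as $t\to\infty$.

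## 5. Results and Predictions of the Model

Our central result is that slow expansion and weak coupling give $D=4$ from every initial state. We first exclude smaller dimensions, and then larger ones.

**Theorem 1.** *If the expansion is slow, then $D\ge4$ almost surely, for all parameter values and all initial conditions.*

*Proof.* Start at any time from any state with at most two unwound directions. By Lemma 2, the frozen system has finite stopping times $T_1<T_2<\cdots$, at least 2 apart, at which every unwound radius is at most $e$. (If fewer than two directions are unwound, apply the lemma with auxiliary radii.)

At these times every pair has $|x_j|\le e\pi$ along the unwound directions. By Lemma 4 and the strong Markov property, the probability of no annihilation by time $T_m+2$ is at most $(1-c\min(g,1))^m$. So another annihilation occurs almost surely. Only finitely many annihilations are possible, and hence a third direction must unwind. ∎

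**Theorem 2.** *The following bounds hold whether or not the expansion is slow.*

*(a) Let $G=\int_0^\infty q(s)^3ds$, which is finite and depends only on $\sigma,\nu,\omega$. For all initial radii, positions and winding numbers, and all $m\ge1$,*

$$P(D\ge4+m)\le\big[(d-3)\,gG\big]^m.\tag{10}$$

*(b) Suppose the strings are initially placed independently and uniformly. Let $\Omega_{d-1}$ be the volume of the unit ball in $\mathbb R^{d-1}$. For all initial radii,*

$$P(D\ge5)\le\frac{24\,\zeta(3)}{\pi}\;\Omega_{d-1}\Big(\frac{\omega}{2\pi}\Big)^{d-1}\frac{g}{\sigma^2}\sum_iN_i^2 .\tag{11}$$

*Proof.* (a) Suppose $\tau_k<\infty$, and let $i$ be one of the $d-k$ directions still wound. Consider the first time, not before $\tau_k$, at which a single pair remains about $i$. If there is no such time, direction $i$ never unwinds. Otherwise, make that pair inert from then on.

Given the radii, the pair's angles along the $k$ unwound directions are independent. The corresponding bounds $Q_s$ in Lemma 1 depend on distinct Brownian motions, so they too are independent. The probability of contact a time $s$ later is therefore at most $q(s)^k$.

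The true pair annihilates only if the clock of the inert pair rings during contact. Bounding this probability by the expected number of such rings, and summing over $i$, gives

$$P(\tau_{k+1}<\infty\mid\tau_k<\infty)\le(d-k)\,g\int_0^\infty q(s)^k\,ds.\tag{12}$$

For $k\ge3$ the right side is at most $(d-3)gG$. Multiplying these bounds gives (10).

(b) If $D\ge5$, some pair is the last to annihilate about the fourth direction to unwind. There are $\sum_iN_i^2$ candidates. Fix one, wound about $i$, and make it inert from time zero. If it is the pair in question, the two systems agree until $\tau_4$. Its clock must then ring during contact after the time $\tau_3'$ at which the modified system has three unwound directions.

In the modified system, the radii and $\tau_3'$ are independent of the pair's initial position, noise and clock. Conditionally on the radii and $\tau_3'$, its relative position is uniform at every time. The expected number of such rings is thus at most

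$$g\,\Omega_{d-1}\Big(\frac\omega{2\pi}\Big)^{d-1}E\int_{\tau_3'}^\infty\frac{dt}{\prod_{j\ne i}R_j(t)} .$$

Apply (4) to the three unwound radii, and bound the others below by 1. The expectation is then at most

$$I=\frac4{\pi\sigma^2}\int_0^\infty\frac{\ln^3(1+z)}{z^2}\,dz=\frac{12}{\pi\sigma^2}\int_0^\infty\frac{u^2\,du}{e^u-1}=\frac{24\,\zeta(3)}{\pi\sigma^2}.\tag{13}$$

Here we substituted $u=\ln(1+z)$ and integrated by parts. Summing over the candidate pairs gives (11). ∎

For slow expansion, the two theorems combine to give

$$P(D<4)=0,\qquad P(D=4)\ge1-(d-3)\,gG.\tag{14}$$

This bound involves neither the initial state, nor the tension, nor the expansion history. The standard deviation of $D$ is $O(\sqrt g)$. The selected value is four for every $d$.

The coupling need not be numerically small. For $d=9$ we have $\Omega_8=\pi^4/24$, and (11) becomes

$$P(D\ge5)\le\frac{\zeta(3)}{256\,\pi^5}\,\frac{g\,\omega^8}{\sigma^2}\sum_iN_i^2 .\tag{15}$$

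The prefactor is less than $1.54\times10^{-5}$. Take ten windings about each direction, as in [3], so that $\sum_iN_i^2=225$, and set $g=\omega=\sigma=1$. Slow expansion then gives

$$P(D=4)>0.996$$

for all initial radii and all $\nu$ and $\kappa$. The much wider strings ($\omega=2\pi$) used in most runs of [3] require a correspondingly smaller $g$ in this bound.

Because our mechanism returns the universe to the string scale, windings might be created again, an effect neglected in [3,4]. To allow for it, add an independent Poisson clock of rate $\gamma$. When it rings while all radii are at most $R_*$, an opposite pair may be inserted about any direction and at any positions, subject to a fixed cap $n_i\le2N$.

**Theorem 3.** *With pair creation and slow expansion, almost surely only finitely many pairs are created and $D\ge4$. Moreover, with $I$ as in (13),*

$$P(D=4)\ge1-(d-3)\,gG\,e^{\gamma R_*^3I}.$$

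*Proof.* Suppose three directions are unwound, and switch creation off. By (4) and (13), the expected remaining time with all radii at most $R_*$ is at most $R_*^3I$. By Jensen's inequality, the true system therefore has no further creation with probability at least $\delta_0=e^{-\gamma R_*^3I}$.

Just after a creation, all radii are at most $R_*$ and at most $dN$ annihilations are available. Apply Lemma 4 up to $dN$ times in succession, with $A=\pi C^{dN}R_*$. With probability bounded below, three directions are unwound before the creation clock rings again. Each creation is thus the last with probability bounded below, so their number is finite.

On the event that exactly $m$ creations occur, the system agrees with the one in which creation is switched off after the $m$-th. The proof of Theorem 1 applies to that system, so $D\ge4$ almost surely.

Finally, divide time into epochs separated by creations. Once an epoch has exactly three unwound directions, it is the last epoch with conditional probability at least $\delta_0$. The expected number of such epochs is therefore at most $1/\delta_0$. By (12), a fourth direction unwinds within any one of them with conditional probability at most $(d-3)gG$. ∎

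We now return to the exponential expansion assumed in [3,4], and find how small $H$ must be.

**Theorem 4.** *Take additive fluctuations, no creation, and $H_i=H$ constant. Let $g\to0$ and $H\to0$, with the other parameters and the initial state fixed, and put $\Lambda=\ln(1/H)$. With probability tending to one,*

$$D=\begin{cases}2&\text{if } g\Lambda/\sqrt H\to0,\\[2pt] 3&\text{if } g\Lambda/\sqrt H\to\infty\ \text{ and }\ g\Lambda^3\to0,\\[2pt] 4&\text{if } g\Lambda^3\to\infty.\end{cases}\tag{16}$$

*Proof.* We begin with the upper bounds on $D$. By the last assertion of Lemma 1, the integral in (12) may be replaced by

$$\int_0^\infty\frac{q(\eta)^k\,d\eta}{1+2H\eta}.$$

Splitting at $\eta=1/H$ bounds this by $C\Lambda/\sqrt H$ for $k=1$ and by $C\Lambda^3$ for $k=2$. Together with (10), this gives the three upper bounds.

For the lower bounds, the hypothesis of Lemma 4 is vacuous when no direction is unwound, so $D\ge2$ almost surely. In the other two cases we first estimate the chance of one annihilation in a window of length $T+2$, where $T\le1/H$ is large. Define

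$$\Phi_0(T)=T,\qquad\Phi_1(T)=\sqrt T\ln T,\qquad\Phi_2(T)=\ln^3T .$$

Suppose $k\le2$ directions are unwound when the window opens. Put $S=T/2$ if $k\le1$ and $S=\sqrt T$ if $k=2$, and suppose all radii are at most $\sqrt S$.

Choose a surviving opposite pair. In the frozen system, let $Z$ count the even integers $s\in[S,T]$ such that, a time $s$ into the window, $|x_j|\le1$ along all unwound directions. These directions evolve independently. Lemma 3 gives the first inequality below, and the Markov property with Lemma 1 (for width 1) gives the second:

$$EZ\ge c\,\Phi_k(T),\qquad EZ^2\le EZ\Big(1+2\sum_{1\le s\le T}q(s)^k\Big)\le C\,\Phi_k(T)\,EZ .$$

By the Paley–Zygmund inequality, $P(Z\ge c\Phi_k(T))\ge2\delta$ for some fixed $\delta>0$. Applying Lemma 4 at the successive times counted by $Z$, we obtain

$$P(\text{an annihilation in the window})\ge2\delta-e^{-cg\Phi_k(T)}.\tag{17}$$

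Now fix $m$ and take consecutive windows with parameters $T_1,\dots,T_m$, chosen as follows.

* If $g\Lambda/\sqrt H\to\infty$, the target is two unwound directions. Take $T_l=\lambda^{l-m}/H$, where $\lambda\to\infty$ so slowly that $g\Phi_1(T_1)\to\infty$.
* If $g\Lambda^3\to\infty$, the target is three unwound directions. Take $\ln T_l=4^{l-m}\Lambda$, so that $g\Phi_2(T_1)\to\infty$.

In both cases, as long as the target has not been reached, the right side of (17) exceeds $\delta$ in the limit.

The condition on the radii holds in the first window because $T_1\to\infty$. For $l\ge2$, window $l$ opens by time $2T_{l-1}\le1/H$. The comparison (8) also holds for wound radii, since tension only lowers them. All radii at that opening are therefore $O(\sqrt{T_{l-1}})$ in probability, which is $o(\sqrt S)$. So the condition holds in all $m$ windows with probability tending to one.

Call a window successful if it contains an annihilation, or if at its opening the target has been reached or the condition on the radii fails. The number of successes stochastically dominates a binomial variable with parameters $(m,\delta)$. At most $\sum_iN_i$ annihilations can occur, so

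$$\limsup P(\text{target never reached})\le P\Big({\rm Bin}(m,\delta)\le\sum_iN_i\Big).$$

Letting $m\to\infty$ completes the proof. ∎

The first step of this proof also shows that $P(D=2)\to1$ as $g\to0$ at any fixed $H>0$. Inefficient annihilation thus gives two dimensions under exponential expansion, as found in [3,4], but gives four under slow expansion. Contrary to the expectation expressed there, the form of the expansion law is decisive.

Several limitations remain. The noise on the radii is postulated, not derived from string thermodynamics, and the torus is kept rectangular. The coupling is constant, so our results do not overturn the freeze-out caused by a rolling dilaton [6,7]. The mechanism is also slow. Cutting off the integral in (12) at time $T$ shows that the third direction unwinds within a time $T\ge2$ of the second with probability at most $Cg\ln^3T$. At weak coupling the wait is therefore at least of order $\exp(cg^{-1/3})$.

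A realization in string theory would need a long fluctuating era with a stabilized dilaton before any inflation. Given such an era, the model requires no choice of initial conditions to produce four dimensions. By Theorem 2, a later period of faster expansion would not spoil that outcome.
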